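\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\begin{document}
\addtocounter{section}{-1}

\title[Incidence Conditions on Rational Curves]
{Incidence Conditions on Rational Curves and the Nonvanishing of
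Gromov--Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X=G/P$ be a flag variety of dimension $r$. We determine when a
rational curve of a given class meets general translates of given
subvarieties of $X$, up to a margin of at most $3r^2$ in the expected
dimension. The margin is independent of the class and of the number of
subvarieties. Outside it, the only obstructions are the dimension counts
on $X$ and on its quotients $G/P'$. Consequently, the support of the
genus zero Gromov--Witten potential of $X$ is at bounded distance from
an explicit polyhedral cone. We deduce these results from an
interpolation theorem for free rational curves on an arbitrary smooth
projective variety.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The genus zero Gromov--Witten invariants of a flag variety $X=G/P$ count
the rational curves of a class $\beta$ which meet general translates of
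Schubert varieties $\Omega_1,\ldots,\Omega_n$ \cite{FP}. Their
generating function defines the big quantum cohomology of $X$; see
\cite{LLYZ} for recent work on its convergence and semisimplicity. A
basic problem is to decide which of these numbers are nonzero. It is a
form of the interpolation problem, which asks which general incidence
conditions the curves of a given family can satisfy.

For two conditions the answer is known for every $G/P$, by work of
Fulton--Woodward \cite{FW} and Buch--Mihalcea \cite{BM}. When $X$ is a
Grassmannian and the marked points are fixed on $\PP^1$, it is given by
Belkale's quantum Horn inequalities \cite{Be}. In big quantum cohomology
the marked points move, and the problem concerns the normal bundle of
the curve. Normal bundles of general curves are well understood in
projective space, through the work of Sacchiero \cite{Sa} and Ran
\cite{Ra} in genus zero and of Larson--Vogt \cite{LV} in general. For
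rational curves there are also results on complete intersections
\cite{CR} and on Grassmannians \cite{CLV}. These use the geometry of the
particular target. Moreover, the splitting type of the normal bundle
controls point conditions, but it does not by itself control Schubert
conditions, whose tangent spaces are far from general.

In this paper we treat all flag varieties and all incidence conditions
at once. Let $r=\dim X\ge2$, let $\Omega_1,\ldots,\Omega_n$ be any
irreducible subvarieties of $X$, and write $x_+=\max(x,0)$. A solution
of the problem on $X$ projects to a solution on each quotient
$\pi\colon X\to X'=G/P'$, where the expected dimension is
\begin{equation}
\label{expected}
e(X')=c_1(X')\cdot\pi_*\beta+\dim X'-3
-\sum_{i=1}^n\bigl(\codim_{X'}\pi(\Omega_i)-1\bigr)_+ .
\end{equation}
So $e(X')\ge0$ is necessary whenever $\pi_*\beta\ne0$. We prove in
Thm.~\ref{flag} that \emph{a solution exists as soon as}
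\[
e(X')\ \ge\ 3r\dim X'\qquad\text{\emph{for all} } P\subseteq P'\ne G .
\]
If $P$ is maximal, this is the single condition $e(X)\ge3r^2$.

We then draw consequences for Gromov--Witten invariants. We locate the
support of the potential of any $G/P$ up to bounded distance. For $P$
maximal we also obtain an exact statement: an invariant with at least
$3r^2$ insertions of the square of an ample class, and any other
Schubert insertions of codimension at least two, is positive whenever it
satisfies the dimension constraint. We do not decide the cases inside
the margin in general, and we do not claim that its size is optimal. An
example shows that it must grow at least linearly with $r$.

Homogeneity is used only at the end. The main result, Thm.~\ref{main},
concerns free rational curves on any smooth projective variety, with
foliations in place of the projections $\pi$. Its proof starts from the
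tangent space criterion familiar from work on the Horn problem
\cite{Be}. We then adapt the argument of Grauert and M\"ulich \cite{GM},
which was developed for families of curves on arbitrary varieties in
\cite{PRT,LRT}, and we use Miyaoka's slope criterion for integrability
\cite{Mi}. Two further steps are needed. The first is to run the
Grauert--M\"ulich argument for a bundle modified at arbitrarily many
points, with no loss depending on their number. The second is to pass
from the tangent bundle to the normal bundle, which is not pulled back
from the target. For this we attach to each vector of a destabilizing
subbundle an endomorphism of the quotient. The tangent vector of the
curve gives the identity, while the positive part of the subbundle gives
nilpotent endomorphisms.

Section~\ref{free} sets up the problem and states the main theorem.
Section~\ref{modified} studies the modified bundles and their variation
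with the curve. In Section~\ref{foliations} we show that gaps in the
splitting type of the modified tangent bundle come from foliations.
Section~\ref{normal} treats the normal bundle and completes the proof.
Section~\ref{flags} contains the applications to flag varieties.


\section{Free Curves and Incidence Conditions}
\label{free}

In this section we state the main theorem and reduce it to a question
about tangent spaces. Throughout, $X$ is a smooth, connected, complex
projective variety of dimension $r\ge2$, and $G$ is a connected
algebraic group acting on $X$. The group may be trivial.

A morphism $f\colon\PP^1\to X$ is \emph{free} if $f^*T_X$ is globally
generated.

\begin{df}
A \emph{family of free curves} is a $G$-stable irreducible open subset
$H\subset\Mor(\PP^1,X)$, consisting of free morphisms, such that the
general fiber of $\ev\colon H\times\PP^1\to X$ is irreducible.
\end{df}

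We fix such a family and write $\beta$ for the class of its members. The
variety $H$ is smooth, with $T_fH=H^0(f^*T_X)$, and $\ev$ is smooth
\cite[II.1.7, II.3.5]{Ko}. Hence a general $f\in H$ avoids any given
closed subset of codimension at least two in $X$.

\begin{df}
An \emph{incidence condition} consists of a smooth irreducible
$G$-variety $B$ and a $G$-stable irreducible locally closed subvariety
$Z\subset B\times X$, such that both projections of $Z$ are smooth and
the general fiber of $Z\to X$ is irreducible. We write $Z_b\subset X$
for the fiber over $b$. For $z=(b,x)\in Z$ we put
$W_z=T_xZ_b\subset T_xX$.
\end{df}

If the projections are merely dominant, smoothness is achieved by
shrinking $Z$. The condition of passing through a point is given by the
diagonal in $X\times X$.

Fix incidence conditions $(B_i,Z_i)$ for $i\in J=\{1,\ldots,n\}$, and
put
\[
\YY_i=(H\times\PP^1)\times_XZ_i,\qquad
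\YY=\YY_1\times_H\cdots\times_H\YY_n .
\]
The fiber of the smooth morphism $\YY_i\to H$ over a general $f$ is
smooth over $\PP^1$ with irreducible general fiber, so it is
irreducible. After shrinking $H$ we may assume that this holds for all
$f$. Then $\YY_i$ and $\YY$ are smooth and irreducible. A point of $\YY$
is a tuple $y=(f;t_1,z_1;\ldots;t_n,z_n)$ with $z_i=(b_i,f(t_i))$. The
$t_i$ are distinct when $y$ is general. We abbreviate
\[
E=f^*T_X,\qquad W_i=W_{z_i}\subset E_{t_i},
\]
where a point in the subscript denotes the fiber at that point. Let
\[
\Phi\colon\YY\to B_1\times\cdots\times B_n
\]
be the projection. If $\Phi$ is dominant, then general members of the
$n$ families are all met by one curve of $H$.

\begin{df}
A \emph{foliation} is a saturated subsheaf $\FF\subset T_X$ closed under
the Lie bracket; we allow $\FF=0$. Put $\rho(\FF)=\rk T_X/\FF$, and let
$a_i(\FF)$ be the codimension of $\FF_x+W_z$ in $T_xX$ for general
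$z=(b,x)\in Z_i$. The \emph{expected dimension transverse to $\FF$} is
\[
e(\FF)=c_1(T_X/\FF)\cdot\beta+\rho(\FF)-3
-\sum_{i=1}^n\bigl(a_i(\FF)-1\bigr)_+ .
\]
\end{df}

\begin{thm}
\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Phi$ is dominant, then $e(\FF)\ge-3$ for every foliation
$\FF$.
\item[(b)] If $e(\FF)\ge3r\rho(\FF)$ for every $G$-invariant foliation
$\FF\ne T_X$, then $\Phi$ is dominant.
\end{enumerate}
\end{thm}

Part (b) is proved in Sec.~\ref{normal}. Both parts use the following
criterion.

\begin{lm}
\label{tangent}
The differential of $\Phi$ at $y$ is surjective if and only if the
evaluation map
\begin{equation}
\label{eval}
H^0(E)\to\bigoplus_{i\in J}E_{t_i}\big/\bigl(W_i+df(T_{t_i}\PP^1)\bigr)
\end{equation}
is surjective.
\end{lm}

\begin{proof}
For $\zeta\in T_{z_i}Z_i$, write $\zeta^X\in E_{t_i}$ for its projection
to $X$. A tangent vector to $\YY$ consists of $w\in H^0(E)$,
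$\theta_i\in T_{t_i}\PP^1$ and $\zeta_i\in T_{z_i}Z_i$ with
$w(t_i)+df(\theta_i)=\zeta_i^X$. Since both projections of $Z_i$ are
smooth, $\zeta\mapsto\zeta^X$ induces a surjection
$T_{b_i}B_i\to E_{t_i}/W_i$. A vector in $\bigoplus T_{b_i}B_i$ lifts to
$\YY$ exactly when its image in the target of \eqref{eval} comes from
$H^0(E)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(a)]
For general $y$ the map \eqref{eval} is surjective, and $Q=f^*(T_X/\FF)$
is a quotient bundle of $E$. Therefore $H^0(Q)$ surjects onto a space of
dimension at least $\sum_i(a_i(\FF)-1)_+$. As $Q$ is globally generated,
$h^0(Q)=c_1(T_X/\FF)\cdot\beta+\rho(\FF)$.
\end{proof}

\begin{crl}
Suppose that $T_X$ is semistable with respect to $\beta$ and that
$c_1(X)\cdot\beta\ge r(3r+2)$. If
\[
(r-1)n\le c_1(X)\cdot\beta+r-3-3r^2,
\]
then $n$ general points of $X$ lie on a curve of $H$.
\end{crl}

\begin{proof}
Put $\mu=c_1(X)\cdot\beta/r$ and $\rho=\rho(\FF)$. Semistability gives
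\[
e(\FF)-3r\rho\ \ge\ \rho\mu+\rho-3-n(\rho-1)-3r\rho .
\]
The right side is an affine function of $\rho$, and it is nonnegative at
$\rho=1$ and at $\rho=r$.
\end{proof}


\section{Modified Bundles}
\label{modified}

In this section we encode the incidence conditions in subsheaves of $E$
and study how their canonical subbundles vary.

\begin{nota}
The \emph{degrees} of a bundle $V=\bigoplus\OO(d_j)$ on $\PP^1$ are the
integers $d_j$. We write $V^{\ge k}$ for the sum of the summands with
$d_j\ge k$. It does not depend on the splitting, and every morphism
$V\to V'$ maps $V^{\ge k}$ into $V'^{\ge k}$. In particular, a morphism
vanishes if all degrees of its source exceed all degrees of its target.
We write $\omega$ for the canonical bundle of $\PP^1$.

If $j\in\{1,2\}$ and all degrees of $E$ are at least $j-1$, let $M_j$ be
the bundle on $\PP^1$ with fiber $H^0(E(-jt))$ at $t$. The diagonal of
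$\PP^1\times\PP^1$ has bidegree $(1,1)$, so
\begin{equation}
\label{kernel}
M_j\cong H^0(E(-j))\otimes\OO(-j).
\end{equation}
If $E$ is ample, differentiation at $t$ identifies $M_1/M_2$ with
$E\otimes\omega$.
\end{nota}

\begin{df}
Let $y\in\YY$ have distinct $t_i$, and let $I\subset J$. We set
\[
E_I=\ker\Bigl(E\to\bigoplus_{i\in I}E_{t_i}/W_i\Bigr).
\]
For a subbundle $S\subset E$ with quotient $Q$, we set $S_I=S\cap E_I$
and $Q_I=E_I/S_I\subset Q$.
\end{df}

Let $\overline W_i$ be the image of $W_i$ in $Q_{t_i}$. The sheaf $S_I$
consists of the sections of $S$ with value in $S_{t_i}\cap W_i$ at $t_i$
for all $i\in I$. Similarly, $Q_I$ consists of the sections of $Q$ with
value in $\overline W_i$ at these points. Hence
\begin{equation}
\label{degree}
\deg Q_I=\deg Q-\sum_{i\in I}\dim E_{t_i}/(S_{t_i}+W_i).
\end{equation}
When $f$ is an immersion, we write $L=df(T_{\PP^1})\subset E$ and
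$N=E/L$. The definition then gives sheaves $L_I$ and $N_I$.

The first lemma says that a subbundle determined by a gap in the degrees
depends only on the curve.

\begin{lm}
\label{indep}
Let $V$ stand for $E$, or for $N$ if the general member of $H$ is an
immersion. Suppose that $k-1$ is not a degree of $V_I$ for general $y$.
Let $S(y)\subset E$ be the preimage of the saturation of
$(V_I)^{\ge k}$ in $V$. Then there are a dense open set
$H^\circ\subset H$ and a subbundle $\bS\subset\ev^*T_X$ on
$H^\circ\times\PP^1$ such that $S(y)=\bS|_{\{f\}\times\PP^1}$ for
general $y$.
\end{lm}

\begin{proof}
Choose a dense open set $\YY^\circ\subset\YY$ on which the splitting
type of $V_I$ is constant and the $S(y)$ form a family of subbundles.
This family is a morphism from $\YY^\circ$ to a relative Quot scheme
over $H$.

Let $y\in\YY^\circ$, $i\in I$ and $I'=I\smallsetminus\{i\}$. From
$V_{I'}(-t_i)\subset V_I\subset V_{I'}$ we get
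\[
(V_{I'})^{\ge k}(-t_i)\subset(V_I)^{\ge k-1}=(V_I)^{\ge k}
\subset(V_{I'})^{\ge k}.
\]
Thus $S(y)$ can be computed from $V_{I'}$, which does not involve
$(t_i,z_i)$. For $i\notin I$, the sheaf $V_I$ itself does not involve
$(t_i,z_i)$. So $S(y)=S(y')$ whenever $y,y'\in\YY^\circ$ lie over the
same $f$ and differ in only one factor.

A fiber of $\YY\to H$ is a product of irreducible varieties. If it meets
$\YY^\circ$, then two general points of it are joined by a chain in
$\YY^\circ$ which changes one factor at a time. Therefore our morphism
is constant on the fibers of $\YY^\circ\to H$. In characteristic zero it
descends to a dense open subset of $H$.
\end{proof}

Now let $\bS\subset\ev^*T_X$ be any subbundle on $H^\circ\times\PP^1$,
with $H^\circ$ dense and open in $H$. Over the fiber $\ev^{-1}(x)$ it
defines a morphism to a Grassmannian of the fixed vector space $T_xX$.
The differentials of these morphisms form the \emph{second fundamental
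form} of $\bS$. On $\{f\}\times\PP^1$ it is a morphism of bundles
\[
\sff\colon K\otimes S\to Q .
\]
Here $S$ is the restriction of $\bS$, $Q=E/S$, and $K$ is the
restriction of the relative tangent bundle of $\ev$. There is an exact
sequence
\[
0\to M_1\to K\to T_{\PP^1}\to0,
\]
so all degrees of $K$ are at least $-1$ by \eqref{kernel}.

The next lemma is the reason that our bounds do not depend on $n$.

\begin{lm}
\label{compatible}
For general $y$ and all $i\in J$, the form $\sff$ maps
$K_{t_i}\otimes(S_{t_i}\cap W_i)$ into $\overline W_i$. Consequently it
maps $K\otimes S_I$ into $Q_I$ for every $I\subset J$.
\end{lm}

\begin{proof}
The function $\dim(\bS_{(f',t')}\cap W_z)$ on $\YY_i$ is constant near
the general point $(f,t_i,z_i)$. Keep $z_i$ fixed, and let $(f',t')$
move in the fiber of $\ev$ through $(f,t_i)$. The spaces
$\bS_{(f',t')}\cap W_i$ then form a vector bundle near $(f,t_i)$. Any
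$s\in S_{t_i}\cap W_i$ therefore extends to a local section of $\bS$ on
this fiber with values in the fixed space $W_i$. The derivatives of this
section lie in $W_i$, and their classes modulo $S_{t_i}$ are the values
of $\sff$ on $K_{t_i}\otimes s$.
\end{proof}


\section{Foliations}
\label{foliations}

In this section we bound the degrees of the quotients of $E_I$ from
below. This amounts to solving the problem with fixed marked points.

\begin{prop}
\label{gap}
Let $I\subset J$ and $k\ge0$. Suppose that $k-1$ is not a degree of
$E_I$ for general $y$. Then there is a $G$-invariant foliation $\FF$
such that $(E_I)^{\ge k}=(f^*\FF)_I$ for general $y$.
\end{prop}

\begin{proof}
Take $\bS$ from Lem.~\ref{indep}. For general $y$ we have
$S_I=(E_I)^{\ge k}$. The degrees of $K\otimes S_I$ are at least $k-1$,
and those of $Q_I$ are at most $k-2$. By Lem.~\ref{compatible}, $\sff$
vanishes on $K\otimes S_I$. This subsheaf has full rank in $K\otimes S$,
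so $\sff=0$.

Thus $\bS$ is locally constant on the fibers of $\ev$. The general fiber
is irreducible, so $\bS$ descends to a subbundle of $T_X$ over a dense
open subset of $X$. Let $\FF$ be its extension to a saturated subsheaf
of $T_X$. It is a subbundle outside a set of codimension at least two,
and hence $S=f^*\FF$ for general $f$. The equality
$(E_I)^{\ge k}=(f^*\FF)_I$ for general $y$ determines $\FF$. Since $G$
acts on $\YY$ compatibly with the sheaves $E_I$, it follows that $\FF$
is $G$-invariant.

It remains to show that the $\OO_X$-linear map
$\bigwedge^2\FF\to T_X/\FF$ induced by the bracket vanishes. Let
$z=(b,x)\in Z_i$ be general. Near $x$, the intersection of $\FF$ with
the tangent bundle of $(Z_i)_b$ has constant rank. So any two vectors in
$\FF_x\cap W_z$ extend to local sections of $\FF$ which are tangent to
$(Z_i)_b$. Their bracket is also tangent to $(Z_i)_b$. It follows that,
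for general $y$, the bracket maps $\bigwedge^2S_I$ into $Q_I$. The
degrees of the source are at least $2k>k-2$, so this map is zero. As the
curves of $H$ cover a dense subset of $X$, the sheaf $\FF$ is closed
under the bracket.
\end{proof}

\begin{crl}
\label{quotient}
Assume the hypothesis of Thm.~\ref{main}(b), and put $\tau=2r-2$. For
general $y$, every $I\subset J$ and every subbundle $S\ne E$ satisfy
\[
\deg(E/S)_I+|I|\ >\ \tau\rk(E/S).
\]
\end{crl}

\begin{proof}
Let $d_1\le\cdots\le d_r$ be the degrees of $E_I$. A quotient bundle of
$E_I$ of rank $m$ has degree at least $d_1+\cdots+d_m$. This proves the
claim if $d_1>\tau$, so assume $d_1\le\tau$.

Let $k\ge\tau+2$ be the least integer such that $k-1$ is not a degree of
$E_I$. Let $d_1,\ldots,d_\rho$ be the degrees smaller than $k$. At most
$\rho-1$ of them exceed $\tau$, and these take every value from $\tau+1$
to $k-2$. Their total excess over $\tau$ is therefore at most
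$\rho(\rho-1)/2$. Hence
\[
\deg(E/S)_I-\tau\rk(E/S)\ \ge\sum_{d_j\le\tau}(d_j-\tau)
\ \ge\ \sum_{j=1}^{\rho}d_j-\tau\rho-\frac{\rho(\rho-1)}2 .
\]
The foliation $\FF$ given by Prop.~\ref{gap} has $\rho(\FF)=\rho\ge1$.
By \eqref{degree} and the hypothesis,
\begin{align*}
\sum_{j=1}^{\rho}d_j+|I|
&=c_1(T_X/\FF)\cdot\beta-\sum_{i\in I}\bigl(a_i(\FF)-1\bigr)\\
&\ge e(\FF)-\rho+3\ >\ (3r-1)\rho .
\end{align*}
Since $3r-1>\tau+(\rho-1)/2$, the claim follows.
\end{proof}


\section{The Normal Bundle}
\label{normal}

In this section we let the marked points move. We assume the hypothesis
of Thm.~\ref{main}(b) throughout.

Taking $I=\varnothing$ in Cor.~\ref{quotient} shows that $E$ is ample
for general $f$. Near such an $f$, the map sending $(f,t)$ to the
$1$-jet of $f$ at $t$ is smooth. The locus where $df_t=0$ thus has
codimension $r\ge2$, and a general $f$ is an immersion. In particular
$N_J$ is defined for general $y$.

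\begin{prop}
\label{vanishing}
For general $y$ we have $H^1(N_J)=0$.
\end{prop}

\begin{proof}
Suppose instead that the general $N_J$ has a degree $\le-2$. Since $N_J$
has rank $r-1$, one of the $r$ integers $k=0,2,\ldots,2r-2$ is such that
neither $k-1$ nor $k-2$ is a degree of $N_J$. Fix this $k$, and take
$\bS$ from Lem.~\ref{indep} with $V=N$ and $I=J$. For general $y$ we
have $L\subset S\ne E$, and
\begin{equation}
\label{ranges}
\text{$S_J/L_J$ has degrees $\ge k$},\qquad
\text{$Q_J$ has degrees $\le k-3$}.
\end{equation}
The bundle $S/L$ contains $S_J/L_J$ as a subsheaf of full rank, and
$L\cong\OO(2)$. Hence all degrees of $S$ are nonnegative.

\smallskip
\emph{Step 1. The form $\sff$ on $M_1$ depends only on first
derivatives.} Let $t$ also denote a local coordinate on $\PP^1$, and put
$v=df(\partial_t)$. Let $w\in H^0(E)$ vanish at the point $t$. Every
curve near $f$ has its tangent vectors in $\bS$. Differentiating these
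vectors in the direction $w$ gives
\begin{equation}
\label{identity}
\sff(w\otimes v)=\partial_tw\bmod S_t .
\end{equation}
In particular, $\sff$ vanishes on $M_2\otimes L$. By
Lem.~\ref{compatible} it induces a morphism
$M_2\otimes(S_J/L_J)\to Q_J$. The degrees of the source are at least
$k-2$ by \eqref{kernel}, so this morphism is zero by \eqref{ranges}.
Thus $\sff$ vanishes on $M_2\otimes S$. Its restriction to
$M_1\otimes S$ factors through a morphism
\[
\Psi\colon(E\otimes\omega)\otimes S\to Q,
\]
which maps $(E\otimes\omega)\otimes S_J$ into $Q_J$. Formula
\eqref{identity} becomes
\[
\Psi\bigl((u\otimes dt)\otimes v\bigr)=u\bmod S .
\]

\emph{Step 2. Vectors of $S$ give endomorphisms of $Q$.} By the last
formula, $\Psi$ vanishes on $(S\otimes\omega)\otimes L$. It therefore
induces a morphism $(S\otimes\omega)\otimes(S_J/L_J)\to Q_J$. The source
again has degrees at least $k-2$, so this morphism is zero too. Hence
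$\Psi$ factors through $(Q\otimes\omega)\otimes S$, and we may regard it
as a morphism
\[
A\colon S\otimes\omega\to\End(Q).
\]
We write $A(s)$ for $A(s\otimes dt)$, and we put $S^+=S^{\ge3}$. Then:
\begin{enumerate}
\item[(i)] $A(v)$ is the identity.
\item[(ii)] If $s\in S_{t_i}\cap W_i$, the image of $A(s)$ lies in
$\overline W_i$.
\item[(iii)] If $s\in S^+_t$, then $A(s)$ is nilpotent.
\end{enumerate}
Here (i) is \eqref{identity}, and (ii) is Lem.~\ref{compatible}. For
(iii), note that all degrees of $S^+\otimes\omega$ are positive. So
$s\otimes dt$ extends to a global section of $S^+\otimes\omega$ which
vanishes at another point. Its image under $A$ is a global endomorphism
of $Q$ which vanishes at that point. The coefficients of its
characteristic polynomial are constant on $\PP^1$, so it is nilpotent.

\smallskip
\emph{Step 3. The subbundle $S^+$ violates Cor.~\ref{quotient}.} Let
\[
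I=\{i\in J:\overline W_i\ne Q_{t_i}\}.
\]
We claim that $v\notin S^+_{t_i}+W_i$ for $i\in I$. Otherwise
$v-s\in S_{t_i}\cap W_i$ for some $s\in S^+_{t_i}$. Then $A(v-s)$ is
invertible by (i) and (iii), whereas its image lies in the proper
subspace $\overline W_i$ by (ii).

Since $v\in S_{t_i}$, the claim gives
\[
\dim E_{t_i}/(S^+_{t_i}+W_i)\ \ge\ \dim Q_{t_i}/\overline W_i+1
\qquad(i\in I).
\]
Also $Q_I=Q_J$ by the choice of $I$. Using \eqref{degree} and
\eqref{ranges}, we obtain
\begin{align*}
\deg(E/S^+)_I+|I|&\le\deg(S/S^+)+\deg Q_J\\
&\le2\rk(S/S^+)+(k-3)\rk Q\\
&\le(2r-2)\rk(E/S^+).
\end{align*}
As $S^+\ne E$, this contradicts Cor.~\ref{quotient}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(b)]
Let $y$ be general. The target of \eqref{eval} is $H^0(N/N_J)$. The map
$H^0(E)\to H^0(N)$ is surjective because $H^1(L)=0$, and
$H^0(N)\to H^0(N/N_J)$ is surjective by Prop.~\ref{vanishing}. Now apply
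Lem.~\ref{tangent}.
\end{proof}


\section{Flag Varieties}
\label{flags}

In this section $X=G/P$, where $G$ is connected and semisimple, $P$ is
parabolic and $r=\dim X\ge2$. The class $\beta$ is effective and
nonzero. A \emph{quotient} of $X$ is a variety $X'=G/P'$ with
$P\subseteq P'\ne G$. Thus $X$ is one of its own quotients.

We use two known results. First, $\M_{0,n}(X,\beta)$ is irreducible
\cite{Th,KP}. It has dimension $c_1(X)\cdot\beta+r-3+n$, and the maps
with smooth source are dense in it \cite[Thms.~2 and 3]{FP}. Second,
suppose that pure-dimensional subvarieties of $X$ with classes
$\gamma_1,\ldots,\gamma_n$ have codimensions adding up to this
dimension. Then the invariant $\la\gamma_1,\ldots,\gamma_n\ra_\beta$ is
the number of pointed maps from $\PP^1$, of class $\beta$, which send
the marked points to general translates of these subvarieties
\cite[Lem.~14]{FP}.

\subsection{Existence of Curves}

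\begin{thm}
\label{flag}
Let $\Omega_1,\ldots,\Omega_n$ be irreducible closed subvarieties of
$X$, let $g_1,\ldots,g_n\in G$ be general, and define $e(X')$ by
\eqref{expected}.
\begin{enumerate}
\item[(a)] If a genus zero stable map of class $\beta$ meets every
$g_i\Omega_i$, then $e(X')\ge0$ for each quotient with
$\pi_*\beta\ne0$, and $e(X')\ge-3$ for the other quotients.
\item[(b)] If $e(X')\ge3r\dim X'$ for each quotient $X'$, then some
morphism $\PP^1\to X$ of class $\beta$ meets every $g_i\Omega_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $m$ be the number of indices with $\pi(\Omega_i)\ne X'$, and
discard the others. If $\pi_*\beta\ne0$, the image of
$\M_{0,m}(X',\pi_*\beta)$ in $(X')^m$ meets $\prod g_i\pi(\Omega_i)$.
Kleiman's theorem \cite{Kl} gives $e(X')\ge0$. If $\pi_*\beta=0$, the
$g_i\pi(\Omega_i)$ have a common point, so their codimensions add up to
at most $\dim X'$.

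(b) Let $H$ be the space of all morphisms $\PP^1\to X$ of class $\beta$.
It is irreducible, and its members are free. The space $H\times\PP^1$ is
a homogeneous fiber bundle over $G/P$. Since $P$ is connected, the
fibers of $\ev$ are irreducible. Take $B_i=G$, and let $Z_i$ consist of
the pairs $(g,x)$ such that $g^{-1}x$ is a smooth point of $\Omega_i$.
Each fiber of $Z_i\to X$ is a $P$-bundle over the smooth locus of
$\Omega_i$, so $(B_i,Z_i)$ is an incidence condition.

A $G$-invariant foliation corresponds to a subalgebra of
$\operatorname{Lie}G$ containing $\operatorname{Lie}P$. Hence every such
foliation $\FF\ne T_X$ is the relative tangent bundle of a projection
$\pi\colon X\to X'$ to a quotient. Then $T_X/\FF=\pi^*T_{X'}$, and
$a_i(\FF)=\codim_{X'}\pi(\Omega_i)$ by generic smoothness. So
$e(\FF)=e(X')$, and Thm.~\ref{main}(b) applies.
\end{proof}

\subsection{Gromov--Witten Invariants}
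Let $h$ be the class of a very ample divisor on $X$.

\begin{thm}
\label{positive}
Let the $\Omega_i$ have codimension at least two and classes $\sigma_i$.
Assume the hypothesis of Thm.~\ref{flag}(b), and put $e=e(X)$.
\begin{enumerate}
\item[(a)] The invariant $\la\sigma_1,\ldots,\sigma_n,
h^2,\ldots,h^2\ra_\beta$, with $e$ copies of $h^2$, is positive.
\item[(b)] Suppose that $P$ is maximal and $e\ge4r^4$. If
$2\le p_j\le r-1$ and $\sum_{j=1}^s(p_j-1)=e$, then
$\la\sigma_1,\ldots,\sigma_n,h^{p_1},\ldots,h^{p_s}\ra_\beta$ is
positive.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a) put $s=e$ and $p_j=2$. Keep the incidence conditions of the
previous proof, and let $y$ be general. Since $E$ is ample, the tangent
direction of $f$ at $t_i$ can be varied freely while $f(t_i)$ stays
fixed. So it is not contained in $W_i$, and $\chi(N_J)=e$. By
Prop.~\ref{vanishing},
\[
N_J\cong\bigoplus_{l=1}^{r-1}\OO(x_l-1),\qquad
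x_1\ge\cdots\ge x_{r-1}\ge0,\qquad\sum_lx_l=e .
\]

We claim that there is an $s\times(r-1)$ matrix of zeros and ones with
row sums $p_j-1$ and column sums $x_l$. This is clear in case (a). In
case (b), put $m=\lfloor(e-3r^2)/(r-1)\rfloor$. The hypothesis still
holds after we add $m$ point conditions. Hence $H^1(N_J(-m))=0$, that
is, $x_l\ge m$ for all $l$. For $1\le k\le r-2$ we get
\[
x_1+\cdots+x_k\ \le\ \frac{ke}{r-1}+3r^2+r\ \le\ \frac{ke}{r-2}
\ \le\ \sum_j\min(k,p_j-1).
\]
These inequalities, together with the equality of the total sums, are
the Gale--Ryser criterion \cite{Ry} for the matrix to exist.

Embed $X$ by the complete linear system $|h|$. For each $j$, add the
incidence condition consisting of the pairs $(\Lambda,x)$ where
$\Lambda$ is a linear space of codimension $p_j$ meeting $X$
transversally at $x$. Every subspace of codimension $p_j$ in $T_xX$
occurs as a space $W_z$. Place the new conditions at distinct new points
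of $\PP^1$. At the $j$-th one, choose $W_z$ so that its image in the
fiber of $N$ is the sum of the summands of $N_J$ marked by a zero in the
$j$-th row. The resulting modified normal bundle is $\OO(-1)^{r-1}$,
which has no $H^1$. By Lem.~\ref{tangent}, the map $\Phi$ of the
enlarged problem is dominant.

So some curve meets general translates of the $\Omega_i$ and of $s$
general linear sections. The invariant counts such curves, and is
therefore positive.
\end{proof}

\begin{rem}
Let $\kappa_{-1}(\gamma)\in H^\bullet(\M_{0,0}(X,\beta))$ be the push
forward of $\ev^*\gamma$ from the universal curve. Integrals of products
of these classes are Gromov--Witten invariants \cite[Sec.~5.2]{KK}. Thus
under the hypothesis of Thm.~\ref{positive}, the tautological class
$\kappa_{-1}(\sigma_1)\cdots\kappa_{-1}(\sigma_n)$ is nonzero.
\end{rem}

Let $X_w$ run through the Schubert varieties of codimension at least
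two. The \emph{support of the potential} is the set $\Sigma$ of pairs
$(\beta,(n_w))$ such that the invariant of class $\beta$ with $n_w$
insertions of $[X_w]$ is nonzero. Let $\mathcal C$ be the cone of real
pairs $(\beta,(n_w))$ with $n_w\ge0$ which satisfy
\[
\sum_wn_w\bigl(\codim_{X'}\pi(X_w)-1\bigr)_+\ \le\
c_1(X')\cdot\pi_*\beta
\]
for every quotient $X'$, with equality for $X'=X$.

\begin{crl}
\label{cone}
The Hausdorff distance between $\Sigma$ and $\mathcal C$ is finite.
\end{crl}

\begin{proof}
By Thm.~\ref{flag}(a) and the dimension constraint, $\Sigma$ lies in a
polyhedron with recession cone $\mathcal C$. Such a polyhedron is the
sum of $\mathcal C$ and a bounded set.

Conversely, take a point of $\mathcal C$ and round it to an integral
point with $n_w\ge0$. Add to $\beta$ a fixed, sufficiently large
multiple of the sum of the classes of the Schubert curves. Then the
hypothesis of Thm.~\ref{positive}(a) holds, and $e(X)$ is bounded
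independently of the point. Expanding $h^2$ in Schubert classes gives a
nonzero invariant with $e(X)$ further insertions. This is a point of
$\Sigma$ at bounded distance from the original one.
\end{proof}

\subsection{Two Examples}
Let $X$ be the variety of complete flags in $\mathbb C^3$, with its two
projections to $\PP^2$, and let $\beta$ have bidegree $(d_1,d_2)$.
Impose $m$ points, $n_1$ fibers of the first projection and $n_2$ fibers
of the second. The cone $\mathcal C$ is given by
\[
2m+n_1+n_2=2d_1+2d_2,\qquad m+n_1\le3d_1,\qquad m+n_2\le3d_2 .
\]
By Thm.~\ref{flag}, a curve satisfying the conditions exists whenever
$2m+n_1+n_2\le2d_1+2d_2-27$ and $m+n_j\le3d_j-19$ for $j=1,2$.

The second example shows that a margin is needed. Let $X$ be the
Grassmannian of $k$-planes in $\mathbb C^{2k}$, so that $r=k^2$. The
planes parametrized by a rational curve of degree $d$ span a space of
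dimension at most $k+d$ \cite{Bu}. Hence no rational curve of degree
$k-1$ joins two general points. The expected dimension of this problem
is nevertheless
\[
e(X)=2k(k-1)+k^2-3-2(k^2-1)=r-2\sqrt r-1 .
\]

\end{document}
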